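\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\llb}{{[\![}}
\newcommand{\rrb}{{]\!]}}

\begin{document}
\title[A short proof of quasianalytic Malgrange division]
{A short proof of Malgrange division for quasianalytic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear system with quasianalytic coefficients and a $\cC^\infty$ right-hand side has a
$\cC^\infty$ solution as soon as it has a formal solution at each point. This result of
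Bierstone and Milman contains Malgrange's division theorem as its real-analytic case. We give
a short proof. One formal division, by the graph of the coefficient matrix, selects a formal
solution at the general point of any set, and Taylor's formula shows directly that the selected
solutions satisfy Whitney's conditions. No smooth stratification is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
In a quasianalytic class $\cQ$ of $\cC^\infty$ functions, the elementary operations of
differential calculus are available, and a germ is determined by its Taylor series (the axioms
are recalled in Section~\ref{sec:quasian}). The real-analytic functions form such a class. So do
the quasianalytic Denjoy--Carleman classes stable under differentiation \cite{BM04}, and the
$\cC^\infty$ functions locally definable in a polynomially bounded $o$-minimal structure
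\cite{Mil}. We write
$T_ah = \sum_{\alpha} \partial^\alpha h(a)\,x^\alpha/\alpha! \in \IR\llb x\rrb$,
$x=(x_1,\ldots,x_n)$, for the Taylor series of $h$ at $a$, and we call $h$ \emph{flat} on a set
$Z$ if $T_ah=0$ for all $a\in Z$.

\begin{theorem}[{Bierstone and Milman \cite[Thm.\,1.1]{BM17}}]\label{thm:main}
Let $\cQ$ be a quasianalytic class, $U$ an open subset of $\IR^n$, and $\Phi$ a $p\times q$
matrix with entries in $\cQ(U)$. Let $f\in\cC^\infty(U)^p$. Then the equation $\Phi g=f$ has a
solution $g\in\cC^\infty(U)^q$ if and only if, for each $a\in U$, the equation
\begin{equation}\label{eq:formal}
T_a\Phi\cdot G = T_af
\end{equation}
has a solution $G\in\IR\llb x\rrb^q$.
\end{theorem}

Only the sufficiency of the formal condition requires proof. For analytic $\Phi$, the theorem is
due to Malgrange \cite[Ch.\,VI]{Malg}, following work of H\"ormander \cite{Horm} and
{\L}ojasiewicz \cite{Loj} on the case $p=q=1$. The simplest earlier proof that we know is that
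of \cite{BM17}, which builds on \cite[\S10]{BM87}; a related method gives definable $\cC^m$
solutions in \cite{BCM}. We keep two ideas from that proof: induction over a filtration by zero
sets $X$, and the normalization of a formal solution by requiring its support to lie in the
complement $\Delta$ of a diagram of initial exponents. Two changes remove most of the remaining
work.

The first is algebraic. We divide only once, by the \emph{graph} of the Taylor series of $\Phi$,
using as coefficients functions on $X$ with powers of one function $\delta$ as denominators.
If $\delta$ is chosen to make the diagram maximal, then the remainder is already a formula
$G_a=L_aT_af$ for the normalized solution, wherever $\delta(a)\neq0$
(Proposition~\ref{prop:solve}). This replaces the semicontinuity theorem for diagrams, the
decomposition into irreducible components, and the construction of generators for the modules of
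relations in \cite[\S\S2.3,\,4]{BM17}.

The second, and main, change is analytic. Polynomials supported in $\Delta$ remain so after a
translation. If $P$ is a polynomial obtained by truncating the normalized solution at a point
$b$, then $P$ is therefore also normalized at any other point $a$, and
\[
G_a - T_aP = L_aT_a(f-\Phi P).
\]
Taylor's formula on the segment $[a,b]$ bounds the right-hand side, and Whitney's conditions
follow (Proposition~\ref{prop:step}). The segment need not lie in $X$, so the shape of $X$ plays
no part. In \cite{BM17}, the infinitesimal form of this invariance is used instead, along tangent
vectors. That requires smooth strata, Borel's lemma, a multiplier lemma, and a lemma of
l'H\^opital--Hestenes type, which depends on joining points of $X$ by short curves in $X$. We need
none of these.

We quote three results, all of which also underlie \cite{BM17}: Dickson's lemma, Whitney's
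extension theorem, and the fact that a single quasianalytic function becomes locally a monomial
times a unit after blowing up. Everything else is proved here. Several of the devices are
standard. Lemma~\ref{lem:div} is a form of Hironaka's division algorithm \cite{Hir}. Passing to
the graph is a usual way of computing relations and solving linear systems with standard bases
(see \cite[Ch.\,2]{GP}), and inverting initial coefficients is familiar from generic freeness (see
\cite[Chs.\,14,\,15]{Eis}). The distinction of two cases in Proposition~\ref{prop:step}, according
as $a$ is close to the zeros of the denominator or not, is in the tradition of \cite{Horm},
\cite{Loj}.

Malgrange's own argument uses Noetherianity of the local rings. Belotto da Silva and Kiro
\cite{BK} have recently shown that this property can fail in a quasianalytic Denjoy--Carleman
class, and that a smooth quotient of a function of the class by a polynomial need not belong to
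the class. The only chain conditions below concern diagrams and zero sets.

\section{Formal division by monic series}\label{sec:div}
Let $\IN=\{0,1,2,\ldots\}$ and $\Lambda_r := \IN^n\times\{1,\ldots,r\}$. For
$\nu=(\alpha,j)\in\Lambda_r$ and $\beta\in\IN^n$, put $|\nu|:=\alpha_1+\cdots+\alpha_n$,
$\nu+\beta:=(\alpha+\beta,j)$ and $x^\nu:=x^\alpha e_j$, where $e_j$ is the $j$th unit vector.
We order $\Lambda_r$ lexicographically by $(j,\alpha_1,\ldots,\alpha_n)$. This is a well-ordering,
and it is preserved by the mappings $\nu\mapsto\nu+\beta$.

A \emph{diagram} is a subset $\cN$ of $\Lambda_r$ such that $\cN+\IN^n=\cN$. Dickson's lemma
\cite{Dick} says that every diagram is a finite union of sets of the form $\nu+\IN^n$. Increasing
sequences of diagrams are therefore stationary, and every nonempty family of diagrams has a member
that is maximal for inclusion.

Let $A$ be a nonzero commutative ring. Write $H\in A\llb x\rrb^r$ as $H=\sum H_\nu x^\nu$, and let
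$\supp H:=\{\nu: H_\nu\neq0\}$. If $H\neq0$, its \emph{initial exponent} is $\nu=\min\supp H$, and
$H$ is \emph{monic} if $H_\nu=1$. For an $A\llb x\rrb$-submodule $\Gamma$ of $A\llb x\rrb^r$, the
initial exponents of the monic elements of $\Gamma$ form a diagram, which we denote $\cN(\Gamma)$.
An operator $R$ on power series is \emph{row-finite} if $(RH)_\mu=\sum_\nu R_{\mu\nu}H_\nu$, where
the $R_{\mu\nu}\in A$ are independent of $H$ and, for each $\mu$, only finitely many are nonzero.

\begin{lemma}\label{lem:div}
Let $\Gamma$ be a submodule of $A\llb x\rrb^r$, and let $\cN=\cN(\Gamma)$. There is a row-finite
operator $R: A\llb x\rrb^r\to A\llb x\rrb^r$ such that, for every $H$:
\begin{enumerate}
\item[(a)] $H-RH\in\Gamma$ and $\supp RH\cap\cN=\emptyset$;
\item[(b)] if $\supp H\cap\cN=\emptyset$, then $RH=H$;
\item[(c)] if the first $p$ components of $H$ vanish, for some $p\leq r$, then so do those of $RH$.
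\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cN=\bigcup_{i=1}^s(\nu_i+\IN^n)$, and take monic $\Psi_i\in\Gamma$ with initial exponent
$\nu_i$. For each $\nu\in\cN$, fix one expression $\nu=\nu_i+\beta$ and put
$E_\nu:=x^\beta\Psi_i$. For $\nu\notin\cN$, put $E_\nu:=x^\nu$. Then each $E_\nu$ is monic with
initial exponent $\nu$. A given monomial $x^\mu$ occurs in only finitely many $E_\nu$, because it
can occur in $x^\beta\Psi_i$ only if $|\beta|\leq|\mu|$. Thus the equation $H=\sum_\nu c_\nu E_\nu$,
with unknowns $c_\nu\in A$, makes sense coefficient by coefficient, and reads
\[
c_\mu = H_\mu-\sum_{\nu<\mu}(E_\nu)_\mu\, c_\nu,\qquad \mu\in\Lambda_r,
\]
where every sum is finite. By induction over the well-ordered set $\Lambda_r$, there is a unique
solution, and each $c_\mu$ is a finite linear combination of the $H_\nu$, $\nu\leq\mu$, with
coefficients in $A$ that do not depend on $H$.

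Put $RH:=\sum_{\nu\notin\cN}c_\nu x^\nu$. Then $H-RH=\sum_{\nu\in\cN}c_\nu E_\nu$ has the form
$\sum_{i=1}^s Q_i\Psi_i$ with $Q_i\in A\llb x\rrb$, which gives (a). Uniqueness gives (b).
Finally, (c) holds because the exponents $(\alpha,j)$ with $j\leq p$ precede all others.
\end{proof}

\section{Quasianalytic classes}\label{sec:quasian}
We use the same axioms as \cite[\S3]{BM17}.

\begin{definition}\label{def:quasian}
A \emph{quasianalytic class} $\cQ$ consists of an $\IR$-subalgebra $\cQ(U)$ of $\cC^\infty(U)$,
containing the polynomials, for every $n$ and every open $U\subset\IR^n$. It is required to be
stable under composition with \emph{$\cQ$-mappings} (mappings with components in $\cQ$), and to
have the following properties.
\begin{enumerate}
\item If $h\in\cQ(U)$ vanishes on $U\cap\{x_i=c\}$, then $h\in(x_i-c)\,\cQ(U)$.
\item A $\cQ$-mapping whose Jacobian matrix is invertible at a point has a local inverse of class
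$\cQ$ there.
\item If $h\in\cQ(U)$ and $T_ah=0$, then $h$ vanishes near $a$.
\end{enumerate}
\end{definition}

Each $\cQ(U)$ is stable under differentiation: apply (1) to divide $h(x+te_i)-h(x)$ by $t$, and
then set $t=0$.

\subsection{Zero sets}
We quote the following form of resolution of singularities.

\begin{theorem}[{\cite[Thms.\,5.9,\,5.12]{BM04}}]\label{thm:mon}
Let $U\subset\IR^n$ be open and connected, let $K\subset U$ be compact, and let
$\varphi\in\cQ(U)$, $\varphi\not\equiv0$. Then there are finitely many $\cQ$-mappings
$\sigma_i:(-2,2)^n\to U$ such that the sets $\sigma_i([-1,1]^n)$ cover $K$, and
$\varphi(\sigma_i(y))=y^{\gamma_i}u_i(y)$, where $\gamma_i\in\IN^n$ and $u_i$ is a $\cC^\infty$
function without zeros.
\end{theorem}

In \cite{BM04}, $\varphi$ is transformed to normal crossings by finitely many blowings-up over a
neighbourhood of $K$. The statement above results from covering the compact inverse image of $K$
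by coordinate cubes.

We need only two consequences: topological Noetherianity and a form of {\L}ojasiewicz's inequality.
Both are known \cite[\S6]{BM04}, and we include the short deductions.

\begin{lemma}\label{lem:geom}
Let $U\subset\IR^n$ be open and let $K\subset U$ be compact.
\begin{enumerate}
\item Given $\varphi_1,\varphi_2,\ldots\in\cQ(U)$, there is $t$ such that every common zero of
$\varphi_1,\ldots,\varphi_t$ in $K$ is a zero of all $\varphi_k$.
\item If $\varphi\in\cQ(U)$ and $h\in\cC^\infty(U)$ is flat on the zero set of $\varphi$, then
$h=O(|\varphi|^N)$ on $K$, for every $N\in\IN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K$ meets only finitely many components of $U$, we may suppose that $U$ is connected.

(1) We use induction on $n$, the case $n=0$ being trivial. We may discard the functions that vanish
identically. Apply Theorem~\ref{thm:mon} to $\varphi_1$. The zeros of $\varphi_1$ in $K$ are covered
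by the finitely many sets $\sigma_i([-1,1]^n\cap\{y_j=0\})$. Apply the inductive hypothesis to each
of the sequences $\big((\varphi_k\circ\sigma_i)|_{y_j=0}\big)_{k\geq1}$, and take the largest of the
resulting integers $t\geq1$.

(2) If $\varphi\equiv0$, then $h\equiv0$. Otherwise, after composing with the $\sigma_i$, we may
suppose that $K=[-1,1]^n$ and $\varphi=y^\gamma u$, where $u$ has no zeros. The case $\gamma=0$ is
clear. If $\gamma\neq0$, let $\rho(y):=\min\{|y_j|:\gamma_j>0\}$, so that
$\rho^{|\gamma|}=O(|\varphi|)$ on $K$. Since $h$ is flat on each hyperplane $\{y_j=0\}$ with
$\gamma_j>0$, Taylor's formula gives $h=O(\rho^{N|\gamma|})$ on $K$.
\end{proof}

\section{Families of formal solutions}\label{sec:param}
From now on, $U$ and $\Phi$ are as in Theorem~\ref{thm:main}. For $X\subset U$ and
$\delta\in\cQ(U)$, put $X_\delta:=\{a\in X:\delta(a)\neq0\}$.

\begin{proposition}\label{prop:solve}
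Let $X$ be any nonempty subset of $U$. There exist $\delta\in\cQ(U)$ with $X_\delta\neq\emptyset$,
a set $\Delta\subset\Lambda_q$ whose complement is a diagram, and linear mappings
$L_a:\IR\llb x\rrb^p\to\IR\llb x\rrb^q$, $a\in X_\delta$, with the following properties.
\begin{enumerate}
\item If $a\in X_\delta$ and the equation $T_a\Phi\cdot G=F$ has a solution
$G\in\IR\llb x\rrb^q$, then it has exactly one solution with support in $\Delta$, namely $L_aF$.
\item For each $\nu\in\Lambda_q$ and each compact $K\subset U$, there are $l\in\IN$ and $C>0$ such
that
\[
|(L_aF)_\nu|\leq C\,|\delta(a)|^{-l}\max_{|\mu|\leq l}|F_\mu|,
\qquad a\in X_\delta\cap K,\quad F\in\IR\llb x\rrb^p.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Whenever $X_\delta\neq\emptyset$, let $A_\delta$ be the ring of functions on $X_\delta$ of the form
$\psi/\delta^k$, where $\psi\in\cQ(U)$ and $k\in\IN$. The family $a\mapsto T_a\Phi$ is a matrix
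$T\Phi$ with entries in $A_\delta\llb x\rrb$. Consider its graph,
\[
\Gamma_\delta:=\{(T\Phi\cdot G,\,G): G\in A_\delta\llb x\rrb^q\}\subset A_\delta\llb x\rrb^{p+q}.
\]
Choose $\delta$ so that $\cN:=\cN(\Gamma_\delta)$ is maximal among the diagrams obtained in this
way, and let $R$ be the operator given by Lemma~\ref{lem:div} for $\Gamma_\delta$.

We claim that $R$ vanishes on $\Gamma_\delta$. Suppose that $H\in\Gamma_\delta$ and $RH\neq0$. By
(a), $RH$ belongs to $\Gamma_\delta$, and its initial exponent $\nu$ is not in $\cN$. Write
$(RH)_\nu=\psi/\delta^k$. This function is not identically zero on $X_\delta$, so
$X_{\delta\psi}\neq\emptyset$, and its restriction to $X_{\delta\psi}$ is invertible in
$A_{\delta\psi}$. Restriction maps $\Gamma_\delta$ into $\Gamma_{\delta\psi}$ and preserves monic
elements and their initial exponents. Hence $\cN(\Gamma_{\delta\psi})\supset\cN\cup\{\nu\}$, which
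contradicts maximality.

Put $\Delta:=\{(\alpha,j)\in\Lambda_q:(\alpha,p+j)\notin\cN\}$. For $F\in A_\delta\llb x\rrb^p$, let
$LF$ be the vector of the last $q$ components of $-R(F,0)$. Now take any
$G\in A_\delta\llb x\rrb^q$ and put $F:=T\Phi\cdot G$. The claim gives $R(0,G)=-R(F,0)$. By (c),
therefore,
\[
R(0,G)=(0,LF).
\]
By (a), $\supp LF\subset\Delta$ and $(0,G-LF)\in\Gamma_\delta$; the latter means that
$T\Phi\cdot LF=F$. By (b), $LF=G$ if $\supp G\subset\Delta$.

The operator $L$ is row-finite. Let $L_a$ be the operator obtained by evaluating its entries at
$a\in X_\delta$. Taking $G\in\IR\llb x\rrb^q$ in the preceding paragraph and evaluating at $a$, we
obtain (1). For (2), choose $l$ so large that the nonzero entries $L_{\nu\mu}$ in row $\nu$ all
have $|\mu|\leq l$ and can all be written with denominator $\delta^l$. Their numerators lie in
$\cQ(U)$, so they are bounded on $K$.
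\end{proof}

\section{Proof of the division theorem}\label{sec:proof}
Let $V$ be an open ball whose closure lies in $U$. We will solve $\Phi g=f$ on $V$ by induction
over a filtration by zero sets. Proposition~\ref{prop:step} is the inductive step.

\subsection{Whitney's conditions}
Given series $G_b=\sum_\mu G_{b,\mu}x^\mu\in\IR\llb x\rrb^q$ indexed by points $b$ of $\IR^n$, we
define vector-valued polynomials
\[
P_{b,k}(y):=\sum_{|\mu|\leq k}G_{b,\mu}\,(y-b)^\mu,\qquad k\in\IN.
\]

\begin{theorem}[{Whitney \cite{Wh}; see \cite[Ch.\,I]{Malg}}]\label{thm:whitney}
Let $X$ be closed in $V$, and let $G_a\in\IR\llb x\rrb^q$, $a\in X$. Suppose that, for every closed
ball $K\subset V$, every $k\in\IN$ and every $\nu\in\Lambda_q$ with $|\nu|\leq k$,
\begin{equation}\label{eq:whitney}
(G_a-T_aP_{b,k})_\nu=O\big(|a-b|^{k+1-|\nu|}\big),\qquad a,b\in X\cap K.
\end{equation}
Then there is $g\in\cC^\infty(V)^q$ such that $T_ag=G_a$ for all $a\in X$.
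\end{theorem}

(This follows from the usual statement for the compact sets $X\cap K$ by a partition of unity.)

\begin{proposition}\label{prop:step}
Let $\varphi\in\cQ(U)$, and suppose that $X:=\{a\in V:\varphi(a)=0\}$ is nonempty. Let $\delta$ be
given by Proposition~\ref{prop:solve}, and put $Z:=X\setminus X_\delta$. If $f\in\cC^\infty(V)^p$
is flat on $Z$, and \eqref{eq:formal} is solvable at each $a\in X$, then there is
$g\in\cC^\infty(V)^q$ such that $f-\Phi g$ is flat on $X$.
\end{proposition}

\begin{proof}
Put $G_a:=L_aT_af$ for $a\in X_\delta$, and $G_a:=0$ for $a\in Z$. Then
\begin{equation}\label{eq:normal}
T_a\Phi\cdot G_a=T_af\quad\text{and}\quad\supp G_a\subset\Delta,\qquad\text{for all } a\in X.
\end{equation}
It therefore suffices to verify \eqref{eq:whitney}. Fix a closed ball $K\subset V$. All estimates
below are uniform in $a,b\in X\cap K$.

The zero set of $\varphi^2+\delta^2$ in $V$ is $Z$, and $\varphi=0$ on $X$. By
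Lemma~\ref{lem:geom}(2), applied in $V$, each derivative of $f$ is $O(|\delta|^N)$ on $X\cap K$,
for every $N$. Proposition~\ref{prop:solve}(2) then gives
\begin{equation}\label{eq:decay}
G_{a,\mu}=O\big(|\delta(a)|^N\big),\qquad\text{for each }\mu\in\Lambda_q\text{ and each }N\in\IN.
\end{equation}
In particular, each coefficient $G_{a,\mu}$ is bounded.

Fix $k$ and $\nu$ with $|\nu|\leq k$, and let $l$ be the integer that
Proposition~\ref{prop:solve}(2) associates to $\nu$ and $K$. Put $m:=k+2l$ and $P:=P_{b,m}$. As a
polynomial in $y-b$, the difference $P-P_{b,k}$ has bounded coefficients and no terms of degree
$\leq k$, so $(T_aP-T_aP_{b,k})_\nu=O(|a-b|^{k+1-|\nu|})$. Hence \eqref{eq:whitney} will follow
from
\begin{equation}\label{eq:goal}
(G_a-T_aP)_\nu=O\big(|a-b|^{k+1}\big).
\end{equation}

\smallskip\noindent
\emph{Case 1: $|\delta(a)|\leq|a-b|$.} Since $\delta$ is Lipschitz on $K$, we also have
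$\delta(b)=O(|a-b|)$. By \eqref{eq:decay}, $G_{a,\nu}$ and all the coefficients $G_{b,\mu}$ of $P$
are $O(|a-b|^{k+1})$. This gives \eqref{eq:goal}.

\smallskip\noindent
\emph{Case 2: $|\delta(a)|>|a-b|$.} In this case, $a\in X_\delta$. We have
\[
T_aP=\sum_{\mu\in\Delta,\ |\mu|\leq m}G_{b,\mu}\,(x+a-b)^\mu.
\]
A monomial $x^\lambda$ can occur here only if $\lambda+\IN^n$ meets $\Delta$, and then
$\lambda\in\Delta$, because the complement of $\Delta$ is a diagram. So $G_a-T_aP$ has support in
$\Delta$. Its product with $T_a\Phi$ is $T_a(f-\Phi P)$, and Proposition~\ref{prop:solve}(1) shows
that
\[
G_a-T_aP=L_aT_a(f-\Phi P).
\]
By \eqref{eq:normal} at the point $b$, the derivatives of $f-\Phi P$ of order $\leq m$ vanish at
$b$. Those of order $m+1$ are bounded on $K$, uniformly in $b$, since the coefficients of $P$ are
bounded. By Taylor's formula on the segment $[a,b]\subset K$, the derivatives of order $\leq l$ at
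$a$ are $O(|a-b|^{m+1-l})$. Proposition~\ref{prop:solve}(2) now gives
\[
(G_a-T_aP)_\nu=O\big(|\delta(a)|^{-l}\,|a-b|^{k+1+l}\big)=O\big(|a-b|^{k+1}\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
If $\Phi g=f$, then $T_ag$ solves \eqref{eq:formal}. Conversely, suppose that \eqref{eq:formal} is
solvable at each point of $U$. Local solutions of $\Phi g=f$ can be combined by a partition of
unity, so it suffices to find a solution on the ball $V$.

Put $\varphi_0:=0$. Given $\varphi_k\in\cQ(U)$, let $X_k:=\{a\in V:\varphi_k(a)=0\}$. If
$X_k\neq\emptyset$, let $\delta_k$ be the function that Proposition~\ref{prop:solve} provides for
$X_k$, and put $\varphi_{k+1}:=\varphi_k^2+\delta_k^2$. Then $X_{k+1}=X_k\cap\{\delta_k=0\}$ is a
proper subset of $X_k$. By Lemma~\ref{lem:geom}(1) with $K=\overline V$, the construction stops:
\[
V=X_0\supset X_1\supset\cdots\supset X_t=\emptyset.
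\]
The function $f_t:=f|_V$ is trivially flat on $X_t$. Suppose that $f_{k+1}\in\cC^\infty(V)^p$ is
flat on $X_{k+1}$ and satisfies the formal condition at each point of $V$.
Proposition~\ref{prop:step} gives $g_k\in\cC^\infty(V)^q$ such that $f_k:=f_{k+1}-\Phi g_k$ is
flat on $X_k$, and $f_k$ again satisfies the formal condition. After $t$ steps, $f_0$ is flat on
$V$, hence zero. Thus $f=\Phi\,(g_0+\cdots+g_{t-1})$ on $V$.\qed

\begin{remark}
In Sections~\ref{sec:param} and~\ref{sec:proof}, we used only that $\cQ(U)$ is a subalgebra of
$\cC^\infty(U)$, stable under differentiation, whose elements and their restrictions to open
subsets satisfy the two conclusions of Lemma~\ref{lem:geom}. Theorem~\ref{thm:main} therefore holds
for matrices over any algebra with these properties.
\end{remark}

\end{document}
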